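\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\vskip3mm}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\noindent}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ligne}{\noindent\rule{\textwidth}{0.3mm}}

\begin{document}
\title{\bf Large time behaviour for degenerate viscous Hamilton-Jacobi equations with nonlinear Neumann and dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
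\maketitle

\ligne

\noindent{\bf Abstract}

\medskip
{\small We study second order Hamilton-Jacobi-Bellman equations with strictly convex, superlinear Hamiltonians in a smooth bounded domain. The diffusion may degenerate in an arbitrary way, inside the domain and on its boundary. The boundary condition is $B(x,u_t,\nabla u)=0$, with $B$ convex and strictly oblique, so that Neumann, oblique, controlled reflection and dynamical conditions are all included. We show that, for every continuous initial function, $u+ct$ converges uniformly as $t\to\infty$ to a solution of the ergodic problem. The proof rests on an estimate of Bernstein type for the time derivative. An example shows that the convexity of $B$ cannot be dropped.}

\ligne

\section{Introduction and main results}

Let $\Omega\subset\rr^N$ be a bounded connected open set of class $C^3$, with outward unit normal $\nu$. We are concerned with the problem
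\begin{equation}\label{P}
\left\{\begin{array}{lll}
u_t+F(x,\nabla u,D^2u)=0&\mbox{in}&(0,\infty)\times\Omega,\\
B(x,u_t,\nabla u)=0&\mbox{on}&(0,\infty)\times\pO,\\
u(0,\cdot)=u_0&\mbox{in}&\Ob,
\end{array}\right.
\end{equation}
where, for a nonempty index set $\mathcal A$,
$$F(x,p,X)=\sup_{\alpha\in\mathcal A}\{-\tr(A_\alpha(x)X)+H_\alpha(x,p)\},\qquad A_\alpha=\sigma_\alpha\sigma_\alpha^T .$$
The question is whether $u+ct$ converges, as $t\to\infty$, to a solution $v$ of the ergodic problem
\begin{equation}\label{E}
F(x,\nabla v,D^2v)=c\ \mbox{ in }\Omega,\qquad B(x,-c,\nabla v)=0\ \mbox{ on }\pO .
\end{equation}

The answer is known in two extreme situations. For first order equations, the periodic theory of \cite{NR,Fa,BS1,DS} was extended to Neumann conditions by Ishii \cite{I2} and by Barles and Mitake \cite{BM}. Barles, Ishii and Mitake \cite{BIM} then treated nonlinear Neumann and dynamical conditions. For uniformly parabolic equations the strong maximum principle is available; see \cite{BS2} for the periodic case and Da Lio \cite{DL} for Neumann conditions. For $u_t-\Delta u=a|\nabla u|^p$, with the homogeneous Neumann condition in a convex domain, Benachour and Dabuleanu \cite{BD} proved convergence to a constant by means of Bernstein estimates.

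Between these two situations, the general results that we know of concern the torus. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} proved convergence for a linear degenerate diffusion and a uniformly convex $C^2$ Hamiltonian. Ley and Nguyen \cite{LN} treated Bellman equations under structural conditions on the way the diffusion degenerates. We refer to \cite{LMT} for an account of the subject and, in its Section 5.7, for open questions. Operators which degenerate at the boundary in such a way that no boundary condition is needed are studied in \cite{CCR}. We know of no general convergence theorem for a degenerate diffusion with a Neumann condition, even when the diffusion is linear, the Hamiltonian is quadratic and $\Omega$ is convex.

In this paper we solve this problem, for the whole class of convex oblique boundary conditions, static or dynamical. No assumption is made on the set where the diffusion degenerates, on the behaviour of the diffusion at $\pO$, or on the shape of $\Omega$.

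\medskip
We use the following notation. We set $\overline Q=[0,\infty)\times\Ob$. Points of $\rr^{1+N}$ are written $z=(t,x)$, space-time gradients are written $P=(b,p)$, and $\br P=(1+|P|^2)^{1/2}$. A vector $p\in\rr^N$ is identified with $(0,p)$. We assume that there are $\Lambda\geq1$ and $m>1$ such that the following conditions hold for all values of the variables.
\begin{itemize}
\item[(F1)] The $N\times N$ matrices $\sigma_\alpha$ satisfy $|\sigma_\alpha(x)|\le\Lambda$ and $|\sigma_\alpha(x)-\sigma_\alpha(y)|\le\Lambda|x-y|$.
\item[(F2)] $\Lambda^{-1}|p|^m-\Lambda\le H_\alpha(x,p)\le\Lambda(1+|p|^m)$ and\\ $|H_\alpha(x,p)-H_\alpha(y,p)|\le\Lambda(1+|p|^m)|x-y|$.
\item[(F3)] $H_\alpha(x,\cdot)$ is convex, and for all $R,r>0$ the number
$$\delta_R(r)=\min\Big\{1,\ \inf\Big[\tfrac12H_\alpha(x,p)+\tfrac12H_\alpha(x,q)-H_\alpha\big(x,\tfrac{p+q}2\big)\Big]\Big\}$$
is positive. The infimum is taken over $\alpha\in\mathcal A$, $x\in\Ob$, $|p|,|q|\le R$ and $|p-q|\ge r$. We set $\delta_R(0)=0$.
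\item[(B1)] For $x\in\pO$, $B(x,P)$ is convex in $P$ and non-decreasing in $b$.
\item[(B2)] $|B(x,0)|\le\Lambda$ and $|B(x,P)-B(x',P')|\le\Lambda(|P-P'|+\br P|x-x'|)$.
\item[(B3)] $B(x,P+\lambda\nu(x))-B(x,P)\ge\lambda/\Lambda$ for $\lambda\ge0$.
\end{itemize}
When $\mathcal A$ is finite, (F3) just says that the Hamiltonians are strictly convex.

Solutions are understood in the viscosity sense \cite{CIL}. A locally bounded upper semicontinuous function $u$ on $\overline Q$ is a subsolution if, whenever $u-\varphi$ has a local maximum at $(t,x)$ with $t>0$ and $\varphi\in C^2$, we have at that point $\varphi_t+F(x,\nabla\varphi,D^2\varphi)\le0$, or else $x\in\pO$ and $B(x,\varphi_t,\nabla\varphi)\le0$. Supersolutions are defined symmetrically. A function $v\in C(\Ob)$ solves \eqref{E} if $v-ct$ solves the first two lines of \eqref{P}. Finally, $\mathcal D$ denotes the set of $u_0\in C^1(\Ob)\cap C^2(\Omega)$ with bounded second derivatives and with $B(x,0,\nabla u_0)=0$ on $\pO$.

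Our first result gives the solution, together with bounds which do not depend on time.

\begin{teo}\label{t1}
Assume (F1)--(F3) and (B1)--(B3). For every $u_0\in C(\Ob)$, problem \eqref{P} has a unique solution $u\in C(\overline Q)$. Any two solutions satisfy
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_\infty\le\|u(s)-\tilde u(s)\|_\infty\quad\mbox{for } t\ge s\ge0 .
\end{equation}
The set $\mathcal D$ is dense in $C(\Ob)$, and $u$ is Lipschitz continuous on $\overline Q$ when $u_0\in\mathcal D$. Moreover, there is $c\in\rr$, independent of $u_0$, such that $u+ct$ is bounded on $\overline Q$.
\end{teo}

The main result describes the large time behaviour.

\begin{teo}\label{t2}
Assume (F1)--(F3) and (B1)--(B3). Let $u_0\in C(\Ob)$, and let $u$ and $c$ be given by Theorem \ref{t1}. Then:
\begin{itemize}
\item[$i)$] There is a solution $v\in C(\Ob)$ of \eqref{E} such that
$$\lim_{t\to\infty}\|u(t)+ct-v\|_\infty=0 .$$
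No other constant $c$ makes \eqref{E} solvable.
\item[$ii)$] If $u$ is Lipschitz continuous on $\overline Q$, there are $R,C,\eta_0>0$ such that, for all $\eta\in(0,\eta_0]$ and $x\in\Ob$,
\begin{equation}\label{ut}
|u_t(t,x)+c|\le C\Big(\eta+\frac{1}{\eta^4\,\delta_R(\eta^6)\,t}\Big)\quad\mbox{for a.e. }t>0 .
\end{equation}
\end{itemize}
\end{teo}

\begin{rem}
If $\delta_R(r)\ge c_Rr^\ell$ for small $r$, then \eqref{ut} gives $|u_t+c|\le Ct^{-1/(6\ell+5)}$ for large $t$. We do not claim that this exponent is optimal, nor any rate for $u+ct-v$.
\end{rem}

\begin{rem}
Strict convexity of $B$ is not required. On the other hand, Theorem \ref{t2} fails without the convexity of $B$, even for $F=|p|^2/2$; see Proposition \ref{cex}. In the first order case, \cite{BIM} requires less regularity and growth than (F2), and also covers some non-convex Hamiltonians.
\end{rem}

The method has a parallel in \cite{BD}. There, the maximum principle is applied to an auxiliary function in which the convexity defect $p\cdot\nabla_pH-H$ supplies the good term, while the convexity of $\Omega$ supplies the sign on the boundary. The outcome is a bound for $\nabla u$ in terms of the oscillation of $u$ and of the elapsed time. For \eqref{P} the gradient does not decay, and we prove a bound of the same kind for $u_t+c$. That the decay of the time derivative is the right goal goes back to \cite{BS1}; see also \cite{CGMT}. Since $u$ is not smooth, we use the weak form of Bernstein's method \cite{Ba1}. We compare $u$ at one point with an average of its values at two other points, as in the semiconcavity estimates of Ishii and Lions \cite{IL}.

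The difficulty is that such an average does not respect the boundary condition, even in a convex domain. To overcome it, we allow only tangential displacements in a thin layer along $\pO$. The normal part of the diffusion then produces an error which is large but confined to the layer, and we cancel it exactly with a concave function of the distance to $\pO$. The shift in time is a free variable, whose penalty is weighted by this distance; this takes care of dynamical conditions.

Here are some examples, for which the assumptions are immediate.

\begin{cor}
Let $m>1$, let $\sigma,V,f,g,\gamma$ be Lipschitz continuous, and assume $\gamma\cdot\nu>0$ on $\pO$. The conclusions of Theorem \ref{t2} hold for
$$u_t-\tr(\sigma\sigma^T(x)D^2u)+|\nabla u|^m+V(x)\cdot\nabla u=f(x)$$
with each of the following boundary conditions:
\begin{itemize}
\item[$i)$] $\gamma\cdot\nabla u=g$, and in particular $\partial u/\partial\nu=0$;
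\item[$ii)$] $\partial u/\partial\nu+g\sqrt{1+|\nabla u|^2}=0$, where $0\le g<1$;
\item[$iii)$] $u_t+\gamma\cdot\nabla u=g$.
\end{itemize}
\end{cor}

Section 2 collects the tools, among them a test function adapted to $B$ and the comparison principle. Theorem \ref{t1} is proved in Section 3. Section 4 contains the main estimate, the proof of Theorem \ref{t2} and the counterexample.

\section{Preliminary results}

We first normalize the boundary condition. By (B3), there is a unique $\lambda=\tilde B(x,P)$ such that $B(x,P-\lambda\nu(x))=0$. The function $\tilde B$ has the same sign as $B$, so it defines the same problem. It is convex in $P$, because its epigraph is $\{(P,\lambda):B(x,P-\lambda\nu(x))\le0\}$. It is non-decreasing in $b$, and by (B2) and (B3) it satisfies (B2) with a larger constant. Replacing $B$ by $\tilde B$ and enlarging $\Lambda$, we assume from now on that
\begin{equation}\label{norm}
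B(x,P+\lambda\nu(x))=B(x,P)+\lambda\qquad(x\in\pO,\ \lambda\in\rr).
\end{equation}
Using the projection onto $\pO$ and a cut-off, we extend $B$ to all $x\in\rr^N$, so that $|B|\le C\br P$ and (B2) holds with some constant $C$.

For a small $r_0\in(0,1/2)$, to be fixed in Lemma \ref{test}, let $d\in C^3(\rr^N)$ be a non-decreasing truncation of the signed distance to $\pO$, positive in $\Omega$. We require that $d$ equals this distance where the latter lies in $[-r_0,r_0]$, that $|d|\le2r_0$ and $|\nabla d|\le1$, and that $d$ is constant near infinity. We extend the normal by $\nu=-\nabla d$. We also fix $\chi\in C^\infty(\rr;[0,1])$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$.

\begin{lemma}\label{lemH}
There are $c_0,C>0$ such that every $H=H_\alpha(x,\cdot)$ satisfies:
\begin{itemize}
\item[$i)$] $|H(p)-H(q)|\le C(1+|p|+|q|)^{m-1}|p-q|$.
\item[$ii)$] If $a_1,a_2>0$, $a_1+a_2=1$ and $|p_1|,|p_2|\le R$, then
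$$a_1H(p_1)+a_2H(p_2)-H(a_1p_1+a_2p_2)\ge2a_1a_2\,\delta_R(|p_1-p_2|).$$
\item[$iii)$] If $0<\kappa\le1/2$, $\theta=1-\kappa$ and $|\xi|\le\Lambda+1$, then
$$\theta H(q)-H(\theta q+\kappa\xi)\ge\kappa(c_0|q|^m-C).$$
\end{itemize}
\end{lemma}

\begin{pf}
Assertion $i)$ follows from convexity and (F2). The left side of $ii)$ is a concave function of $a_1\in[0,1]$ which vanishes at both ends. It is therefore at least $2\min(a_1,a_2)$ times its value at $1/2$.

For $iii)$, take $a\in(0,1/2]$ and $\kappa'=\kappa/(1-a)\in[\kappa,2\kappa]$. Then $\theta q+\kappa\xi=(1-\kappa')q+\kappa'(aq+(1-a)\xi)$. By convexity, the left side of $iii)$ is at least $\kappa'[aH(q)-H(aq+(1-a)\xi)]$. By (F2), the bracket is at least $(a/\Lambda-Ca^m)|q|^m-C$. Since $m>1$, it suffices to take $a$ small.
\end{pf}

The next statement follows from \cite[Theorem 3.2]{CIL}.

\begin{lemma}\label{sums}
Let $w_j$ be upper semicontinuous on locally compact subsets of Euclidean spaces, and let $\varphi\in C^2$. Suppose that $\sum_jw_j(z_j)-\varphi(z_1,\dots,z_n)$ has a local maximum at some point. Then for each $\iota>0$ there are symmetric matrices $X_j$ such that, at this point, $(D_{z_j}\varphi,X_j)$ belongs to the closed superjet of $w_j$ and
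$$\sum_jX_j\xi_j\cdot\xi_j\le D^2\varphi\,\xi\cdot\xi+\iota|\xi|^2\quad\mbox{for all }\xi=(\xi_1,\dots,\xi_n).$$
\end{lemma}

We apply this lemma in space-time, with vectors $\xi$ that have no time components and are bounded uniformly in $\alpha$. So we keep only the spatial blocks of the matrices, and we omit the arbitrarily small term $\iota|\xi|^2$.

The following test function is a variant of the one introduced by Barles \cite{Ba2,Ba3} for nonlinear Neumann conditions. We give the construction because we need precise estimates.

\begin{lemma}\label{test}
There are $r_1\in(0,1]$, $C>0$ and functions $\Phi_\rho(z,z')$ of class $C^2$ on $\rr^{1+N}\times\rr^{1+N}$, continuous in $\rho\in(0,1]$ and depending on $t,t'$ only through $t-t'$, with the following properties. Set $W=(z-z')/\rho$. Then
\begin{gather}
\tfrac14\rho\br W^2\le\Phi_\rho\le C\rho\br W^2,\label{T1}\\
|D^2\Phi_\rho(\xi,\xi')\cdot(\xi,\xi')|\le C\big(\rho^{-1}|\xi-\xi'|^2+\rho\br W^2(|\xi|^2+|\xi'|^2)\big).\label{T2}
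\end{gather}
If $|z-z'|\le r_1$, then
\begin{gather}
|D_z\Phi_\rho|+|D_{z'}\Phi_\rho|\le C\br W,\qquad|D_z\Phi_\rho+D_{z'}\Phi_\rho|\le C\rho\br W^2,\label{T3}\\
|D_z\Phi_\rho|\ge|W|/4\quad\mbox{if }|W|\ge1,\label{T4}\\
B(x,D_z\Phi_\rho)>0\quad\mbox{if }x\in\pO,\ x'\in\Ob,\label{T5}\\
B(x',-D_{z'}\Phi_\rho)<0\quad\mbox{if }x'\in\pO,\ x\in\Ob.\label{T6}
\end{gather}
\end{lemma}

\begin{pf}
Let $\varrho$ be a smooth probability density supported in the unit ball of $\rr^N\times\rr^{1+N}$, and set
$$\hat B(x,W,\lambda)=\iint B\Big(x+\frac{\lambda y}{\br W},W+\lambda w\Big)\varrho(y,w)\,dy\,dw .$$
Let $0<\lambda\le2\br W$. On the support of $\varrho$, the values of $B$ differ from $B(x,W)$ by at most $C\lambda$. Write $\hat B$ as the integral of $B$ against a kernel of mass one. Each derivative of this kernel in $(W,\lambda)$ costs a factor $C/\lambda$, and each derivative in $x$ costs a factor $C\br W/\lambda$. Subtracting the constant $B(x,W)$ under the integral, we obtain
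\begin{equation}\label{Bhat}
|\hat B-B|\le C\lambda,\qquad|D_x^iD^j_{(W,\lambda)}\hat B|\le C\lambda^{1-i-j}\br W^i\quad(1\le i+j\le2).
\end{equation}

Put $\tau=(d(x)-d(x'))/\rho$ and $\lambda=(\tau^2+\rho^2)^{1/2}$, so that $|\tau|\le|W|$ and $\lambda\le\br W$. Let $G(x',W,\tau)=\tau\hat B(x',W,\lambda)$, and define
$$\Phi_\rho=\rho\Big[\tfrac12\br W^2+G+\tfrac12K_1\tau^2-K_2\br W^2(d(x)+d(x'))\Big].$$
By \eqref{Bhat}, there is $C_1$, independent of $K_1,K_2,r_0$, such that
\begin{gather*}
|G|+|G_{x'}|\le C_1|\tau|\br W,\qquad|G_W|\le C_1|\tau|,\\
|G_\tau|\le C_1\br W,\qquad|G_\tau-B(x',W)|\le C_1(|\tau|+\rho).
\end{gather*}
With $Z=W+G_W-2K_2(d(x)+d(x'))W$, we have
\begin{align*}
D_z\Phi_\rho&=Z-(G_\tau+K_1\tau-K_2\rho\br W^2)\,\nu(x),\\
-D_{z'}\Phi_\rho&=Z-(G_\tau+K_1\tau+K_2\rho\br W^2)\,\nu(x')-\rho G_{x'} .
\end{align*}

Suppose that $|z-z'|\le1/(2K_2)$. If $x\in\pO$ and $x'\in\Ob$, then $\tau\le0$ and $d(x)+d(x')=\rho|\tau|$, so $|Z-W|\le(C_1+1)|\tau|$. By \eqref{norm} and (B2),
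$$B(x,D_z\Phi_\rho)\ge(K_1-C_2)|\tau|+(K_2-C_2)\rho\br W^2,$$
where $C_2$ is independent of $K_1,K_2,r_0$. If $x'\in\pO$ and $x\in\Ob$, then $\tau\ge0$, and the same lower bound holds for $-B(x',-D_{z'}\Phi_\rho)$. We fix $K_2>C_2$ and $K_1>C_2+16C_1^2$, and then $r_0\le1/(32K_2)$. This gives \eqref{T5}, \eqref{T6} and \eqref{T1}. The two formulas for the gradients give \eqref{T3}. Since $\nabla d(x)\cdot W=\tau+O(\rho|W|^2)$, they also give
$$D_z\Phi_\rho\cdot W\ge\tfrac34|W|^2+K_1\tau^2-2C_1|\tau|\br W-C|z-z'|\br W^2\ge\tfrac12|W|^2-\tfrac14,$$
provided that $r_1$ is small. Hence \eqref{T4} holds.

Finally, let dots denote derivatives along the line with direction $(\xi,\xi')$, and set $S=\rho^{-1}|\xi-\xi'|+\br W(|\xi|+|\xi'|)$. Since $d\in C^3$,
$$|\dot W|+|\dot\tau|+|\dot\lambda|+\br W|\dot x'|\le CS,\qquad\br W|\ddot\tau|\le CS^2,\qquad|\ddot\lambda|\le\dot\tau^2/\lambda+|\ddot\tau| .$$
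By \eqref{Bhat}, the first two derivatives of $\hat B$ along the line are bounded by $CS$ and $CS^2/\lambda$. As $|\tau|\le\lambda$, we get $|\ddot G|\le CS^2$. The other terms in the bracket defining $\Phi_\rho$ obey the same bound. So $|\ddot\Phi_\rho|\le C\rho S^2$, which is \eqref{T2}.
\end{pf}

To handle the growth of $H_\alpha$ in the comparison principle, we use the classical device of multiplying the subsolution by a constant smaller than one.

\begin{lemma}\label{comp}
If $u$ is a subsolution and $w$ is a supersolution, then $u-w\le\max_{\Ob}(u(0)-w(0))$ on $\overline Q$.
\end{lemma}

\begin{pf}
Fix $T>0$, $\kappa\in(0,1/2]$ and $\theta=1-\kappa$. For a constant $K$ to be chosen, maximize
$$\theta u(z)-w(z')-\Phi_\rho(z,z')+\kappa\Lambda d(x)-\kappa Kt-\frac{\kappa}{T-t}$$
over $z,z'\in\overline Q$ with $t<T$ and $t'\le T+1$. By \eqref{T1} and semicontinuity, the maximum points satisfy $\rho\br W^2\to0$ as $\rho\to0$.

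Suppose that $t,t'>0$ for a small $\rho$. Set $(b',p')=-D_{z'}\Phi_\rho$ and
$$P=(b,p)=D_z\Phi_\rho+\big(\kappa K+\kappa(T-t)^{-2},\ \kappa\Lambda\nu(x)\big).$$
If $x\in\pO$, then (B1), \eqref{norm} and \eqref{T5} give $\theta B(x,P/\theta)\ge B(x,P)-\kappa B(x,0)>0$. If $x'\in\pO$, then $B(x',b',p')<0$. So in every case the matrices $X,-Y$ of Lemma \ref{sums} satisfy
$$b+\theta F(x,q,X/\theta)\le0\le b'+F(x',p',Y),\qquad q=p/\theta .$$
By \eqref{T3}, $p'=\theta q+\kappa\xi$ with $|\xi|\le\Lambda+1$. We apply the matrix inequality to the corresponding columns of $\sigma_\alpha(x)$ and $\sigma_\alpha(x')$, and we use \eqref{T2}, (F2) and Lemma \ref{lemH} $iii)$. This yields
$$\kappa K\le b-b'\le C\rho\br W^2+C\kappa-\kappa c_0|q|^m+C(1+|q|^m)|x-x'| .$$
For $K=2C+1$ and $\rho$ small, this is impossible.

Hence $t=0$ or $t'=0$ for all small $\rho$. Letting $\rho\to0$, we obtain
$$\theta u-w\le\max_{\Ob}(\theta u(0)-w(0))+\kappa\big(\Lambda+KT+(T-t)^{-1}\big)\quad\mbox{for }t<T .$$
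It remains to let $\kappa\to0$.
\end{pf}

\section{Proof of Theorem \ref{t1}}

Uniqueness and \eqref{contr} follow from Lemma \ref{comp}. The rest of the proof is divided into four steps.

\step{First step: Existence.}
Let $f\in C^\infty(\rr^N)$ and $\iota>0$, and define in $\Omega$
$$f_\iota=f+d\,\chi(d/\iota)\,\hat B\big(x,(0,\nabla f),d\big).$$
By \eqref{Bhat}, $f_\iota$ belongs to $C^1(\Ob)\cap C^2(\Omega)$ and has bounded second derivatives. On $\pO$ we have $\nabla f_\iota=\nabla f-B(x,0,\nabla f)\nu$, so $f_\iota\in\mathcal D$ by \eqref{norm}. Since $\|f_\iota-f\|_\infty\le C\iota$, the set $\mathcal D$ is dense.

Let $u_0\in\mathcal D$ and $M_0=\sup_\Omega|F(x,\nabla u_0,D^2u_0)|$. A function touching $u_0+M_0t$ from below at a boundary point has space-time gradient $(M_0,\nabla u_0+\lambda\nu)$ with $\lambda\ge0$, and $B\ge0$ for such a gradient. Thus $u_0+M_0t$ is a supersolution. Likewise, $u_0-M_0t$ is a subsolution. Perron's method (\cite{I1}, \cite[Sections 4 and 7]{CIL}) and Lemma \ref{comp} give a continuous solution $u$ between these two functions. By \eqref{contr},
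\begin{equation}\label{lipt}
|u(t,x)-u(s,x)|\le M_0|t-s| .
\end{equation}
For general $u_0\in C(\Ob)$, existence follows from density, \eqref{contr} and the stability of viscosity solutions. In the remaining steps we take $u_0\in\mathcal D$, with Lipschitz constant $L_0$.

\step{Second step: The gradient is bounded by the oscillation.}
Set $O_T=\max_{t\le T}\osc_{\Ob}u(t)$. We claim that
\begin{equation}\label{lipx}
|u(t,x)-u(t,x')|\le C(1+O_T)|x-x'|\quad\mbox{for }t\le T,
\end{equation}
with $C$ independent of $T$. The multiplier $\mu$ used below is borrowed from \cite{CLP}; see also \cite{AT}.

Let $L>1+L_0+2M_0+\operatorname{diam}\Omega+2O_T/r_1$ and $\iota>0$. Suppose that
$$u(z)-u(z')-\Phi_\rho(z,z')-L^2\rho-\frac{\iota}{T-t}$$
has a positive supremum over $z,z'\in\overline Q$ with $t<T$ and $\rho\in(0,1]$. Put $r=|z-z'|$. By \eqref{T1}, $\Phi_\rho+L^2\rho\ge Lr$, while $u(z)-u(z')\le O_T+M_0r$. So $r\le r_1$ wherever the function is positive. By the continuity of $u$, $r$ and hence $\rho$ stay away from $0$ along a maximizing sequence. The supremum is therefore attained. At a maximum point we have $t,t'>0$, since otherwise $u(z)-u(z')\le(L_0+M_0)r$.

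Replacing $\rho$ by $r/L$ cannot increase the function. Hence $\frac14|W|^2+L^2\le CL|W|$, which gives $L/C\le|W|\le CL$.

Let $(b,p)=D_z\Phi_\rho+(\iota(T-t)^{-2},0)$ and $(b',p')=-D_{z'}\Phi_\rho$. Then $b\ge b'$, and $|b|,|b'|\le M_0$ by \eqref{lipt}. For large $L$, \eqref{T3} and \eqref{T4} give
$$L/C\le|p|\le CL,\qquad|p'|\le CL,\qquad|p-p'|\le CLr .$$
By \eqref{T5}, \eqref{T6} and (B1), the boundary alternatives are excluded. So Lemma \ref{sums} gives
$$b+F(x,p,X)\le0\le b'+F(x',p',Y).$$
Multiply the first inequality by $\mu^2$, where $\mu=1+\beta r$ and $\beta\ge1$. Apply the matrix inequality to the columns of $\mu\sigma_\alpha(x)$ and $\sigma_\alpha(x')$, which differ by at most $C\beta r$. Using \eqref{T2}, (F2) and Lemma \ref{lemH} $i)$, we find
$$(\mu^2-1)\big(\Lambda^{-1}|p|^m-\Lambda-M_0\big)\le(CL^m+C_\beta L)\,r .$$
Here $C$ does not depend on $\beta$, and $\mu^2-1\ge2\beta r$. We fix $\beta$ large. Since $m>1$, the inequality then fails for all $L$ above a constant independent of $T$ and $\iota$.

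For such $L$ the supremum is not positive. Letting $\iota\to0$ and taking $t'=t$, $\rho=|x-x'|/L$, we obtain \eqref{lipx}.

\step{Third step: The oscillation is bounded.}
Suppose not. Then there are $t_n\to\infty$ with $\osc u(t_n)=O_{t_n}\to\infty$. Set
$$w_n(t,x)=\frac{u(t_n+t,x)-\min u(t_n)}{O_{t_n}},\qquad-1\le t\le0 .$$
By \eqref{lipt} and \eqref{lipx}, a subsequence converges uniformly to a Lipschitz function $w=w(x)$ with $\osc w=1$. Fix any $\alpha$. By \eqref{lipt} and (F2), we have in $(-1,0)\times\Omega$, in the viscosity sense,
$$-O_{t_n}^{1-m}\tr(A_\alpha D^2w_n)+\Lambda^{-1}|\nabla w_n|^m\le(\Lambda+M_0)\,O_{t_n}^{-m}.$$
In the limit, $|\nabla w|\le0$. As $\Omega$ is connected, $w$ is constant, which is a contradiction. Thus $O_T$ is bounded, and $u$ is Lipschitz continuous on $\overline Q$.

\step{Fourth step: The constant $c$.}
Let $M^+(t)=\max(u(t)-u_0)$ and $M^-(t)=\min(u(t)-u_0)$. By Lemma \ref{comp}, $M^+$ is subadditive and $M^-$ is superadditive. By the third step, $M^+-M^-$ is bounded. So $M^\pm(t)/t$ have a common finite limit $-c$, and
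$$\inf_{t>0}M^+(t)/t=-c=\sup_{t>0}M^-(t)/t .$$
Hence $M^-(t)\le-ct\le M^+(t)$, and $u+ct$ is bounded. By \eqref{contr}, the same holds for every solution, with the same $c$.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}

Everything depends on the following one-sided estimate in time.

\begin{prop}\label{key}
Let $u$ be a solution which is Lipschitz continuous on $\overline Q$, with constant $L$. There are $R,C,\eta_0>0$, depending only on $L$ and the data, with the following property. Let $0<\eta\le\eta_0$ and $\eps=\eta^4\delta_R(\eta^6)$, and let $a_1,a_2>0$ with $a_1+a_2=1$. Then, for all $(t,y)\in\overline Q$,
\begin{equation}\label{main}
a_1u(t+a_2\eps t,y)+a_2u(t-a_1\eps t,y)-u(t,y)\le Ca_1a_2\,\eps\,(\eta^{-1}+\eta t).
\end{equation}
\end{prop}

\begin{pf}
We will choose positive constants $E,k_1,k_2,k_3$ in this order, and then $\eta_0$. We always assume that $\eta$ is so small that
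$$\eta\le\tfrac14,\qquad\eta^2\le r_0,\qquad(k_1+k_2)\eta\le1,\qquad E\eta\le\tfrac12 .$$
In the proof, $C$ denotes constants which depend only on $L$ and the data. Constants denoted by $C'$ may also depend on $E,k_1,k_2$, but not on $k_3$. None of them depends on $\eta,\eps,a_1,a_2$. Until the last step we use only that $0<\eps\le\eta$.

\step{First step: The auxiliary function.}
Set
$$\eps_1=a_2\eps,\qquad\eps_2=-a_1\eps,\qquad h=a_1a_2\eps,\qquad\rho_i=\eta|\eps_i| ,$$
so that
\begin{equation}\label{wts}
a_1\eps_1=h=-a_2\eps_2,\qquad a_i\rho_i=\eta h,\qquad a_1\eps_1^2+a_2\eps_2^2=h\eps .
\end{equation}
Let $\chi_\eta(y)=\chi(d(y)/\eta^2)$ and
$$\Pi(y)=I-\chi_\eta(y)\,\nu(y)\otimes\nu(y).$$
Then $|\Pi|\le1$, $|D\Pi|\le C\eta^{-2}$ and $|D^2\Pi|\le C\eta^{-4}$. For $0\le d(y)\le\eta^2/2$, $\Pi(y)$ is the orthogonal projection onto $\nu(y)^\perp$. Define $g$ by
$$g(0)=0,\qquad g'(r)=\int_r^\infty\chi(r'/\eta^2)^2\,dr' .$$
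In $\Ob$ we have $0\le g(d)\le\eta^4$, $0\le g'(d)\le\eta^2$ and $g''(d)=-\chi_\eta^2$.

The variables are $z_i=(t_i,x_i)\in\overline Q$ for $i=1,2$, together with $z=(t,y)\in\overline Q$, $\zeta\in\rr^N$ and $s\in[0,2t]$. We put
$$z_i'=(t_i',y_i)=\big(t+\eps_is,\ y+\eps_i\Pi(y)\zeta\big),\qquad\Gamma=\eta\exp\big(s-t-\Lambda d(y)\big),$$
and we note that $t_i'\ge t/2$. We maximize
$$\Theta=a_1u(z_1)+a_2u(z_2)-u(z)-\varphi,$$
where
\begin{multline*}
\varphi=\sum_{i=1}^2a_i\Phi_{\rho_i}(z_i,z_i')\\
+h\Big[\frac{|\zeta|^4}{4\eta^9}+\frac{k_1}{\eta}\,g(d(y))-k_2\eta\big(d(x_1)+d(x_2)+d(y)\big)+\Gamma+k_3\eta t\Big].
\end{multline*}
The maximum is attained, because $u+ct$ is bounded, $a_1t_1'+a_2t_2'=t$, and \eqref{T1} holds. We claim that
\begin{equation}\label{claim}
\max\Theta\le Ch/\eta .
\end{equation}
Evaluating $\Theta$ at $s=t$, $\zeta=0$, $z_i=z_i'$ then gives \eqref{main}. From now on all quantities are taken at a maximum point.

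\step{Second step: Bounds at the maximum point.}
Let $W_i=(z_i-z_i')/\rho_i$. We compare with the point where $z_i$ is replaced by $(t_i',y)$ and $\zeta$ by $0$. By \eqref{T1} and \eqref{wts},
$$\frac{\eta h}4\big(\br{W_1}^2+\br{W_2}^2\big)+\frac{h|\zeta|^4}{4\eta^9}\le Ch\big(\eta+\eta|W_1|+\eta|W_2|+|\zeta|\big).$$
After division by $\eta h$, this gives $|W_i|\le C$ and $|\zeta|\le C\eta$. In particular, $|z_i-z_i'|\le r_1$ for small $\eta$, and
\begin{equation}\label{close}
|x_i-y|+|y_i-y|\le C\rho_i .
\end{equation}
Set
$$P_i=(b_i,p_i)=-D_{z'}\Phi_{\rho_i}(z_i,z_i'),\qquad J=|p_1-p_2| .$$
By \eqref{T3}, $|P_i|\le R$ for a constant $R$ depending only on $L$ and the data. This is the $R$ of the statement. The condition $D_\zeta\varphi=0$ reads $\eta^{-9}|\zeta|^2\zeta=\Pi(y)(p_1-p_2)$. Therefore
\begin{equation}\label{zeta}
|\zeta|\le\eta^3J^{1/3}\le C\eta^3,\qquad|D\Pi|\,|\zeta|\le C\eta .
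\end{equation}

The Lipschitz continuity of $u$ gives $\Theta\le h\,(C(1+s)-\Gamma)$. If $s=0$, then \eqref{claim} follows. If some $t_i=0$, then $s\le2t\le4t_i'\le C$, and \eqref{claim} follows again. If $s=2t$, then $\Gamma\ge\eta s^2/C$, and \eqref{claim} follows once more.

It remains to rule out the case $0<s<2t$ and $t_1,t_2>0$, which we now assume. The condition $\varphi_s=0$ gives
\begin{equation}\label{gam}
b_1-b_2=\Gamma,\qquad\mbox{hence}\quad\Gamma\le C .
\end{equation}
Next, $a_i^{-1}D_{z_i}\varphi=D_z\Phi_{\rho_i}(z_i,z_i')+k_2\rho_i\nu(x_i)$. This vector has the form $(b_i,\tilde p_i)$, and by \eqref{T3},
\begin{equation}\label{ptil}
|\tilde p_i-p_i|\le(C+k_2)\rho_i .
\end{equation}
Finally, write $(\bar b,\bar p)=a_1P_1+a_2P_2$. Then $-D_z\varphi=(b,q)$, where
\begin{equation}\label{bq}
\begin{aligned}
b&=\bar b+h\Gamma-hk_3\eta,\\
q&=\bar p+h\,\big(D_y(\Pi\zeta)\big)^T(p_1-p_2)+h\Big(\frac{k_1}{\eta}g'(d(y))-k_2\eta-\Lambda\Gamma\Big)\nu(y).
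\end{aligned}
\end{equation}
In particular, $|\tilde p_i|\le C$ and $|q|\le C$.

\step{Third step: The boundary condition.}
If $d(y)\le\eta^2/2$, then $\Pi(y)\zeta$ is orthogonal to $\nabla d(y)$. So for small $\eta$,
$$|d(y_i)-d(y)|\le C\eps_i^2|\zeta|^2\le\rho_i^2 .$$
If $d(y)>\eta^2/2$, then $y_i\in\Omega$ by \eqref{zeta}. In both cases there is $\hat y_i\in\Ob$ with $|\hat y_i-y_i|\le\rho_i^2$. When $y\in\pO$, we can take $\hat y_i\in\pO$. By \eqref{T2}, replacing $y_i$ by $\hat y_i$ changes the gradient of $\Phi_{\rho_i}$ by at most $C\rho_i$.

If $x_i\in\pO$, then \eqref{T5} and \eqref{norm} give
$$B(x_i,b_i,\tilde p_i)\ge(k_2-C)\rho_i .$$
If $y\in\pO$, then \eqref{T6} at $\hat y_i$, together with (B2) and \eqref{close}, gives $B(y,P_i)\le C\rho_i$. By the convexity of $B$ and \eqref{wts},
$$B(y,\bar b,\bar p)\le C\eta h .$$
We now use \eqref{bq}, \eqref{zeta}, \eqref{norm}, (B2) and the monotonicity of $B$ in $b$. We obtain
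$$B(y,b,q)\le C\eta h+\Lambda h\Gamma+h(k_1\eta-k_2\eta-\Lambda\Gamma)=(C+k_1-k_2)\eta h .$$
Once $k_1$ is fixed, we take $k_2>C+k_1$. All the boundary alternatives are then excluded.

We freeze $s$ and apply Lemma \ref{sums} to $a_1u$, $a_2u$, $-u$ and the zero function of $\zeta$. We obtain matrices $a_1X_1$, $a_2X_2$, $-Y$ and a fourth one, which is non-negative and can be discarded. They satisfy
$$b_i+F(x_i,\tilde p_i,X_i)\le0\le b+F(y,q,Y).$$
Set $\mu_i=1+E\eps_i\in[1/2,3/2]$. Multiplying the inequality for $z_i$ by $a_i\mu_i^2$ and adding, we get
\begin{equation}\label{visc}
\sum_ia_i\mu_i^2b_i-b\le\sup_\alpha\,(I_\alpha+K_\alpha),
\end{equation}
where
\begin{align*}
I_\alpha&=\sum_ia_i\mu_i^2\tr(A_\alpha(x_i)X_i)-\tr(A_\alpha(y)Y),\\
K_\alpha&=H_\alpha(y,q)-\sum_ia_i\mu_i^2H_\alpha(x_i,\tilde p_i).
\end{align*}

\step{Fourth step: The second order terms.}
Let $\sigma(\cdot)$ be a column of $\sigma_\alpha$, and write $\sigma$ for $\sigma(y)$. We differentiate $\varphi$ twice along the line with velocity
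$$\dot x_i=\mu_i\sigma(x_i),\qquad\dot y=\sigma,\qquad\dot\zeta=E\sigma,$$
the time variables being fixed. By Lemma \ref{sums}, $I_\alpha$ is at most the sum of $\ddot\varphi$ over the columns.

We have $\dot y_i=\sigma+E\eps_i\Pi\sigma+\eps_iD\Pi[\sigma]\zeta$, which is bounded by $C$. Therefore
$$\dot x_i-\dot y_i=\mu_i\big(\sigma(x_i)-\sigma(y)\big)+E\eps_i\chi_\eta\,(\nu\cdot\sigma)\nu-\eps_iD\Pi[\sigma]\zeta .$$
By \eqref{close} and \eqref{zeta},
$$|\dot x_i-\dot y_i|\le C\rho_i+E|\eps_i|\,\chi_\eta|\nu\cdot\sigma| .$$
Moreover $\ddot y_i=\eps_iU$, where
$$U=D^2\Pi[\sigma,\sigma]\zeta+2E\,D\Pi[\sigma]\sigma,\qquad|U|\le C'\eta^{-2}.$$
The vector $U$ does not depend on $i$. So by \eqref{T2} and \eqref{wts}, the second derivative of $\sum_ia_i\Phi_{\rho_i}(z_i,z_i')$ is at most
$$C\eta h+C_*E^2\,\frac h\eta\,\chi_\eta^2(\nu\cdot\sigma)^2-h\,(p_1-p_2)\cdot U,$$
where $C_*$ depends only on $L$ and the data.

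The middle term is the large error in the boundary layer. The second derivative of $hk_1\eta^{-1}g(d(y))$ is at most
$$-k_1\,\frac h\eta\,\chi_\eta^2(\nu\cdot\sigma)^2+Ck_1\eta h,$$
so this error is cancelled by the choice $k_1=C_*E^2$.

By \eqref{zeta}, the quartic term contributes at most $C'h\eta^{-9}|\zeta|^2\le C'h\eta^{-3}J^{2/3}$. The terms containing $k_2$ contribute at most $C'\eta h$, and $h\Gamma$ contributes at most $Ch\Gamma$. Since $J\le C$, we conclude that
\begin{equation}\label{I}
I_\alpha\le Ch\Gamma+C'h\big(\eta+\eta^{-3}J^{2/3}\big).
\end{equation}

\step{Fifth step: The first order terms, and conclusion.}
Write $H=H_\alpha(y,\cdot)$. By \eqref{bq}, \eqref{zeta}, \eqref{ptil}, \eqref{close}, (F2) and Lemma \ref{lemH} $i)$,
$$H(q)\le H(\bar p)+Ch\Gamma+C'\eta h,\qquad|H_\alpha(x_i,\tilde p_i)-H(p_i)|\le C'\rho_i .$$
By \eqref{wts} and Lemma \ref{lemH} $ii)$,
\begin{align*}
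\sum_ia_i\mu_i^2H(p_i)&=\sum_ia_iH(p_i)+2Eh\big(H(p_1)-H(p_2)\big)+E^2\sum_ia_i\eps_i^2H(p_i)\\
&\ge H(\bar p)+\frac{2h}{\eps}\,\delta_R(J)-C'h(J+\eps).
\end{align*}
Hence
\begin{equation}\label{K}
K_\alpha\le Ch\Gamma+C'h(\eta+J)-\frac{2h}\eps\,\delta_R(J).
\end{equation}
In the same way, \eqref{gam} and \eqref{bq} give
$$\sum_ia_i\mu_i^2b_i-b\ge h\big[(2E-1)\Gamma+k_3\eta-C'\eps\big].$$
We insert this, \eqref{I} and \eqref{K} into \eqref{visc} and divide by $h$. The result is
$$(2E-1-C_0)\,\Gamma+k_3\eta\le C'\big(\eta+\eta^{-3}J^{2/3}\big)-\frac2\eps\,\delta_R(J),$$
where $C_0$ depends only on $L$ and the data.

We choose $E=(C_0+1)/2$. This fixes $k_1$, $k_2$ and $C'$, and we take $k_3=2C'+1$. If $J\le\eta^6$, the right side is at most $2C'\eta$. If $J>\eta^6$, then $\delta_R(J)/\eps\ge\eta^{-4}$, and the right side is negative for small $\eta$. In both cases we reach a contradiction. This proves \eqref{claim} and the proposition.
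\end{pf}

\noindent{\bf Proof of Theorem \ref{t2}:}
Assume first that $u$ is Lipschitz continuous on $\overline Q$. Let $w=u+ct$, and let $S$ be the oscillation of $w$ on $\overline Q$, which is finite by Theorem \ref{t1}. The function $w$ also satisfies \eqref{main}, since affine functions of time cancel there. Fix $y$, omit it from the notation, and let $t>0$ be a point where $w(\cdot,y)$ is differentiable. From \eqref{main},
\begin{align*}
\frac{w(t+a_2\eps t)-w(t)}{a_2\eps t}&\le\frac S{a_1\eps t}+C\Big(\eta+\frac1{\eta t}\Big),\\
\frac{w(t-a_1\eps t)-w(t)}{a_1\eps t}&\le\frac S{a_2\eps t}+C\Big(\eta+\frac1{\eta t}\Big).
\end{align*}
We let $a_2\to0$ in the first inequality and $a_1\to0$ in the second. This gives
$$|w_t|\le\frac S{\eps t}+C\Big(\eta+\frac1{\eta t}\Big).$$
Since $\eps\le\eta$, assertion $ii)$ follows.

As $\eta$ is arbitrary, $\|w(t+s)-w(t)\|_\infty\to0$ as $t\to\infty$, uniformly for bounded $s\ge0$. By the Arzel\`a-Ascoli theorem, there are $t_n\to\infty$ such that $w(t_n+\cdot)$ converges locally uniformly on $\overline Q$ to a function $v$, which does not depend on time. The solutions $u(t_n+\cdot)+ct_n$ converge to $v-ct$. By stability, $v$ solves \eqref{E}. By \eqref{contr}, the function $t\mapsto\|w(t)-v\|_\infty$ is non-increasing. It tends to zero along $t_n$, and hence as $t\to\infty$.

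Now let $u_0\in C(\Ob)$, and take $u_0^n\in\mathcal D$ converging uniformly to $u_0$. Let $v^n$ be the corresponding limits. By \eqref{contr}, $(v^n)$ is a Cauchy sequence, and its limit $v$ solves \eqref{E}. Moreover,
$$\limsup_{t\to\infty}\|u(t)+ct-v\|_\infty\le\|u_0-u_0^n\|_\infty+\|v^n-v\|_\infty ,$$
and the right side tends to zero as $n\to\infty$.

Finally, if $\tilde v$ solves \eqref{E} with a constant $\tilde c$, then \eqref{contr} shows that $(v-ct)-(\tilde v-\tilde ct)$ is bounded. Hence $\tilde c=c$.\hfill$\Box$

\medskip
We end by showing that the convexity of $B$, which entered Proposition \ref{key} in its third step, is needed. The example is a rotating wave, in the spirit of the travelling waves of \cite{BS1}.

\begin{prop}\label{cex}
There are an annulus $\Omega\subset\rr^2$ and a function $B=B(x,p)$ satisfying (B2) and (B3) such that the problem
$$u_t+\tfrac12|\nabla u|^2=0\ \mbox{ in }\Omega,\qquad B(x,\nabla u)=0\ \mbox{ on }\pO$$
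has a classical solution for which $u+t/2$ is periodic in time and not stationary.
\end{prop}

\begin{pf}
We use polar coordinates $(r,\theta)$. For $1/2\le r\le1$ and $|\xi|\le1/4$, let $G(r,\xi)=(1+2r\xi-\xi^2)^{1/2}$. We extend $G$ to all $\xi\in\rr$ by truncating $\xi$ at $\pm1/4$. By the method of characteristics, the problem
$$U_r=-G(r,U_\theta/r),\qquad U(1,\theta)=\tfrac18\sin\theta$$
has a smooth solution, $2\pi$-periodic in $\theta$ and with $|U_\theta/r|<1/4$, on a thin annulus $\Ob=\{1-\iota\le r\le1\}$.

Put $B(x,p)=p\cdot\nu(x)\pm G(|x|,p\cdot e_\theta)$, with the plus sign on the outer circle and the minus sign on the inner one. Then (B2) and (B3) hold. The function $u=U(r,\theta-t)-t/2$ satisfies $B(x,\nabla u)=0$ on both circles. Since $U_r^2+U_\theta^2/r^2=1+2U_\theta$, it also solves the equation. On the outer circle, $u+t/2=\frac18\sin(\theta-t)$.
\end{pf}

\end{document}
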